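\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Ll}{\mathrm{L}}
\newcommand{\Ee}{\mathrm{E}}
\newcommand{\Aa}{\mathrm{A}}
\DeclareMathOperator{\sgn}{sgn}

\title{Lagrange points of the restricted three-body problem on the sphere:\\ short proofs of existence and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorems of Ayala, Barrera-Anzaldo and Garc\'ia-Naranjo (arXiv:2607.19148) on the number and stability of the relative equilibria of the restricted three-body problem with positive curvature $\kappa$. We derive them from one formula for the gradient of the potential and one identity for the total mass of the primaries, with no series expansions and no computer assistance. The argument also enlarges their range of validity. The count of collinear equilibria holds for every mass ratio $\mu\in(0,1)$, and there are exactly two triangular equilibria whenever $\kappa\le\frac{1-\mu}{2(1+\mu)}$.
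\end{abstract}

\section{Introduction}

This paper concerns the relative equilibria (RE) of the circular restricted three-body problem on a surface of constant curvature $\kappa$. They are the curved counterparts of the Lagrange points, and were studied by Kilin \cite{Ki99}, by Mart\'inez and Sim\'o \cite{MS17} and, for equal masses, by Andrade, P\'erez-Chavela and Vidal \cite{APV18}. For $\kappa<0$ there are five, as in the plane \cite{MS17}. For $\kappa>0$ their number varies with $\kappa$ and with the mass ratio $\mu$ of the primaries.

A rigorous classification for $\kappa>0$ and unequal masses was obtained recently by Ayala, Barrera-Anzaldo and Garc\'ia-Naranjo \cite{ABG}. Their main existence and stability theorems count the collinear RE (Theorem~5.2), count the triangular RE for small $\kappa$ (Theorem~6.2), and determine the stability of the collinear RE (Theorem~7.2). The first is proved by separate numerical bounds on four arcs, and the second by Taylor expansions up to order seven in $\sqrt\kappa$. The third takes several pages of trigonometric estimates, spent on comparing the RE with the zeros of auxiliary functions. We know of no other proofs, and our purpose is to give shorter ones for all three.

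\subsection{Contributions}

The first simplification is to write the masses in closed form (Lemma~\ref{lem:masses}). Their sum then shares a factor with the centrifugal force at two suitable test points. The factor cancels, and $\mu$ disappears from the count of collinear RE.

The second is to expand the gradient of the potential along the position vectors of the primaries. At a collinear RE, each of the two components gives a formula for the transverse eigenvalue of the Hessian. Its sign is then found by comparing two sines, and no auxiliary zeros have to be located.

The third is to parametrize the candidates for triangular RE by their height along the rotation axis. The remaining equation is concave in this variable, so the signs at two points decide the number of solutions.

We take from \cite{ABG} the formulation of the problem, the notation for the RE, and the plan of counting collinear RE by monotonicity on two arcs and concavity on the other two. The relation $\sin d_1=\Lambda\sin d_2$, the bound $d_1<\pi/2$ for triangular RE, and an equivalent of the sign rule \eqref{eq:sign} are also found there (Proposition~4.8, Lemma~6.3 and Proposition~4.11). All of these are proved again below. Using the distances to the primaries as variables, and simplifying the transverse derivative with the equilibrium equation, are classical devices of the planar problem \cite{MO17,Sz67}. On the sphere, the cosines of the distances are the variables used by Fujiwara and P\'erez-Chavela \cite{FPC}.

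\subsection{The parameter region}

As in \cite{ABG}, the primaries are at distance $1$, and $0<\kappa<\pi^2/4$, $0<\mu<1$. We write
\[
\delta=\frac{1-\mu}{1+\mu}.
\]
The table compares the hypotheses in \cite{ABG} with those of Theorems~\ref{thm:col}, \ref{thm:tri} and~\ref{thm:stab} below. Where $\mu$ is not mentioned, it is arbitrary.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
Statement & In \cite{ABG} & Here\\ \hline
Count: $\Ll_1$ & $\kappa<\pi^2/16$ & $\kappa\le\pi^2/16$\\
Count: $\Aa_1$; stability: $\Ll_1,\Aa_1$ & $\kappa<\pi^2/16$, $\mu<1/10$ & $\kappa\le\pi^2/16$\\
Count and stability: $\Ll_2,\Ee_2$ & $\kappa<\pi^2/36$, $\mu<1/10$ & $\kappa\le\pi^2/36$\\
Count: $\Ll_3,\Ee_3$; stability: $\Ll_3$ & $\kappa<\pi^2/64$, $\mu<1/10$ & $\kappa\le\pi^2/36$\\
Stability: $\Ee_3$ & $\kappa<\pi^2/64$, $\mu<1/10$ & $\kappa\le\min\{\pi^2/36,\delta/2\}$\\
Count: $\Ll_4,\Ll_5$ & $\kappa<\kappa^*$ (not explicit) & $\kappa\le\delta/2$
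\end{tabular}
\end{center}

If $\mu<1/10$, then $\delta/2>9/22>\pi^2/36$. Hence every region on the right contains the one to its left, and the three theorems of \cite{ABG} follow in full. A short additional argument removes the bound on $\kappa$ in the first two rows (Proposition~\ref{prop:all}).

\subsection{Organization of the paper}

Sec.~\ref{sec:pre} fixes the notation, and Sec.~\ref{sec:general} derives the conditions for existence and stability. The theorems are stated in Secs.~\ref{sec:col}--\ref{sec:stab}, and Sec.~\ref{sec:future} lists what remains open. Appendix~\ref{app:lin} recalls the stability criterion, and Appendix~\ref{app:proofs} contains the proofs of the theorems.

\section{Preliminaries}\label{sec:pre}

\subsection{Setting of the problem}

We use the rotating frame on the unit sphere of \cite[Sec.~3.3]{ABG}. Put $t=\sqrt\kappa\in(0,\pi/2)$ and $s=\sin t$. Let $\G$ be the great circle $\br(\theta)=(\sin\theta,0,-\cos\theta)$. The center of rotation is $C=\br(0)$, and the primaries are $\bp_1=\br(-\alpha)$ and $\bp_2=\br(\beta)$, where $\alpha,\beta>0$ satisfy
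\[
\alpha+\beta=t,\qquad \sin2\alpha=\mu\sin2\beta .
\]
(In \cite{ABG} these angles are $\sqrt\kappa\,q_1$ and $\sqrt\kappa\,q_2$. For the motion of the primaries, see \cite{BGMM,GNM21}.)

Let $d_j\in(0,\pi)$ be the spherical distance from the satellite $\br$ to $\bp_j$, and let $z=\langle\br,C\rangle$. The Lagrangian is $\frac12\|\br'\|^2+\langle\mathbf e_3\times\br,\br'\rangle-\V(\br)$, where
\begin{equation}\label{eq:V}
\V=\frac{z^2-1}{2}-m_1\cot d_1-m_2\cot d_2,\qquad
m_1=\frac{s^3\cos t}{\sqrt{1+2\mu\cos2t+\mu^2}},\quad m_2=\mu m_1 .
\end{equation}
The RE are the critical points of $\V$. They are \emph{collinear} if they lie on $\G$, and \emph{triangular} otherwise. The singular points $\pm\bp_1,\pm\bp_2$ cut $\G$ into the arcs
\[
\I_1=(-\alpha,\beta),\quad \I_2=(\beta,\pi-\alpha),\quad \I_3=(\beta-\pi,-\alpha),\quad \I_4=(-\pi-\alpha,\beta-\pi).
\]

\subsection{The masses of the primaries}

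Set $\gamma=\beta-\alpha$ and $\Lambda=(\cos\beta/\cos\alpha)^{1/3}$.

\begin{lemma}\label{lem:masses}
We have $0<\gamma<t$ and
\begin{gather}
m_1=s^2\sin\beta\cos\beta,\qquad m_2=s^2\sin\alpha\cos\alpha,\qquad m_1+m_2=s^3\cos\gamma,\label{eq:m}\\
\sin\gamma>\delta s,\qquad \cos t<\Lambda<1,\qquad \sin\alpha<s\cos\beta,\qquad \sin\beta<s\cos\alpha.\label{eq:ineq}
\end{gather}
\end{lemma}

\begin{proof}
A plane triangle with angles $2\alpha$, $2\beta$, $\pi-2t$ has sides proportional to $\mu$, $1$, $\sin2t/\sin2\beta$. By the law of cosines, the square root in \eqref{eq:V} equals $\sin2t/\sin2\beta$, and \eqref{eq:m} follows. Next,
\[
\delta=\frac{\sin2\beta-\sin2\alpha}{\sin2\beta+\sin2\alpha}=\frac{\cos t\,\sin\gamma}{s\cos\gamma}.
\]
As $|\gamma|<t$, this gives $\gamma>0$ and $\sin\gamma>\delta s$. Hence $1>\Lambda>\Lambda^3>\cos\beta>\cos t$. For the last two inequalities, expand $\sin(t-\beta)$ and $\sin(t-\alpha)$.
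\end{proof}

\section{Classification and stability of RE: general considerations}\label{sec:general}

\subsection{Conditions for existence of relative equilibria}

Write $c_j=\cos d_j=\langle\br,\bp_j\rangle$, $n_1=\sin\beta/s$ and $n_2=\sin\alpha/s$. The points of $\G$ satisfy
\begin{equation}\label{eq:basis}
s\,\br(\theta)=\sin(\beta-\theta)\,\bp_1+\sin(\theta+\alpha)\,\bp_2 .
\end{equation}
Taking $\theta=0$ shows that $z=n_1c_1+n_2c_2$ on the whole sphere, so $\V$ is a function of $(c_1,c_2)$. Since $d(\cot d_j)/dc_j=1/\sin^3d_j$, formula \eqref{eq:m} gives
\[
\frac{\partial\V}{\partial c_j}=n_jz-\frac{m_j}{\sin^3d_j}=n_j(z-P_j),\qquad
P_1:=\frac{s^3\cos\beta}{\sin^3d_1},\quad P_2:=\frac{s^3\cos\alpha}{\sin^3d_2}.
\]
Thus $\br$ is a RE exactly when it is parallel to the ambient gradient
\begin{equation}\label{eq:N}
\bN=n_1(z-P_1)\,\bp_1+n_2(z-P_2)\,\bp_2 .
\end{equation}
Off $\G$ the vectors $\br,\bp_1,\bp_2$ are independent, so the triangular RE are the points off $\G$ where
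\begin{equation}\label{eq:tri}
P_1=P_2=z .
\end{equation}
On $\G$ the vector $\bN$ lies in the plane of $\G$, so the collinear RE are the zeros of
\begin{equation}\label{eq:f}
f(\theta):=-\frac{d}{d\theta}\V(\br(\theta))=\sin\theta\cos\theta-m_1\frac{\sin(\theta+\alpha)}{\sin^3d_1}-m_2\frac{\sin(\theta-\beta)}{\sin^3d_2}.
\end{equation}
Here $\sin d_1=|\sin(\theta+\alpha)|$ and $\sin d_2=|\sin(\theta-\beta)|$. Differentiating once more,
\begin{equation}\label{eq:S}
f'=\cos2\theta+2S,\qquad S:=m_1\frac{\cos d_1}{\sin^3d_1}+m_2\frac{\cos d_2}{\sin^3d_2}.
\end{equation}

\subsection{Conditions for stability of collinear RE}

Near $\G$ we use the coordinates $(\theta,\phi)\mapsto\cos\phi\,\br(\theta)+\sin\phi\,\mathbf e_2$.

\begin{proposition}\label{prop:hess}
At a collinear RE the Hessian of $\V$ is diagonal, with entries $\lambda_1=-f'(\theta)$ and $\lambda_2=S-z^2$. Moreover,
\begin{equation}\label{eq:comp}
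\lambda_2\,\frac{\sin(\beta-\theta)}{\sin\beta}=P_1-z,\qquad
\lambda_2\,\frac{\sin(\theta+\alpha)}{\sin\alpha}=P_2-z,
\end{equation}
and
\begin{equation}\label{eq:sign}
\sgn(\lambda_2\sin\theta)=\sgn(\sin d_1-\Lambda\sin d_2).
\end{equation}
\end{proposition}

\begin{proof}
We have $c_j(\theta,\phi)=c_j(\theta,0)\cos\phi$. Hence the mixed derivative of $\V$ vanishes at $\phi=0$, and
\[
\lambda_2=-\sum_jc_j\frac{\partial\V}{\partial c_j}=-\langle\bN,\br\rangle=S-z^2 .
\]
Since $\bN$ is parallel to $\br$, it equals $-\lambda_2\br$. Comparing \eqref{eq:basis} with \eqref{eq:N} gives \eqref{eq:comp}. Subtracting the two equations gives $\lambda_2\sin\theta\,(\cot\alpha+\cot\beta)=P_2-P_1$, which implies \eqref{eq:sign}.
\end{proof}

\section{Classification of collinear RE}\label{sec:col}

In negative curvature there are always three collinear RE \cite{MS17}. For small positive curvature there are six. The following statement contains Theorem~5.2 of \cite{ABG}.

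\begin{theorem}[Classification of collinear RE]\label{thm:col}
Let $\mu\in(0,1)$.
\begin{enumerate}
\item If $0<\kappa\le\pi^2/16$, each of the arcs $\I_1$, $\I_4$ contains exactly one RE. These are denoted $\Ll_1$ and $\Aa_1$, respectively.
\item If $0<\kappa\le\pi^2/36$, each of the arcs $\I_2$, $\I_3$ contains exactly two RE. These are denoted $\Ll_2,\Ee_2$ and $\Ll_3,\Ee_3$, where $\Ll_2$ is the one nearer $\bp_2$ and $\Ll_3$ is the one nearer $\bp_1$.
\end{enumerate}
\end{theorem}

Both items are proved by placing the total mass $s^3\cos\gamma$ at the least favorable distance. For item~2 we do this at the two points at distance $\pi/4$ from the midpoint of the primaries, where the centrifugal force is $\frac12\cos\gamma$. See Sec.~\ref{app:col}.

\section{Classification of triangular RE}\label{sec:tri}

In negative curvature there are always two triangular RE \cite{MS17}. The next statement is Theorem~6.2 of \cite{ABG}, with an explicit threshold.

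\begin{theorem}[Classification of triangular RE]\label{thm:tri}
Let $\mu\in(0,1)$ and $0<\kappa\le\delta/2$. Then there are exactly two triangular RE, denoted $\Ll_4$ and $\Ll_5$.
\end{theorem}

The proof, in Sec.~\ref{app:tri}, needs one estimate. We regard $z=n_1c_1+n_2c_2$, $P_1$ and $P_2$ as functions of $(d_1,d_2)\in(0,\pi)^2$. The equation $P_1=P_2$ means $\sin d_1=\Lambda\sin d_2$, and so it implies
\begin{equation}\label{eq:diff}
c_1^2-c_2^2=(1-\Lambda^2)\sin^2d_2>0 .
\end{equation}
Because $n_1>n_2$, it also implies that $z$ has the sign of $c_1$.

\begin{lemma}\label{lem:far}
Let $\kappa\le\delta/2$. If $P_1=P_2$ and $d_1<\frac\pi2\le d_2\le\frac{\pi+t}2$, then $z>P_2$.
\end{lemma}

\begin{proof}
We use the identity behind Acz\'el's inequality,
\[
z^2=(n_1^2-n_2^2)(c_1^2-c_2^2)+(n_1c_2+n_2c_1)^2 .
\]
By \eqref{eq:ineq}, $\sin^2\beta-\sin^2\alpha=s\sin\gamma>\delta s^2$. Therefore $n_1^2-n_2^2>\delta$ and $3(1-\Lambda^2)>1-\Lambda^6>\delta s^2$. Since $z>0$, \eqref{eq:diff} gives $z>\delta s\sin d_2/\sqrt3$.

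Now use $P_2<s^3/\sin^3d_2$, $\sin d_2\ge\cos\frac t2$, $s<t\cos\frac t2$ and $\kappa\le\delta/2<1/2$:
\[
\frac z{P_2}>\frac{\delta\cos^4\frac t2}{\sqrt3\,s^2}>\frac{\delta\cos^2\frac t2}{\sqrt3\,\kappa}>\frac2{\sqrt3}\Big(1-\frac\kappa4\Big)>\frac7{4\sqrt3}>1.\qedhere
\]
\end{proof}

\section{Stability of collinear RE}\label{sec:stab}

A RE is a \emph{center--saddle} if its linearization has one real and one imaginary pair of nonzero eigenvalues. In negative curvature all collinear RE are of this type \cite{MS17}. The following statement contains Theorem~7.2 of \cite{ABG}.

\begin{theorem}[Stability of collinear RE]\label{thm:stab}
Let $\mu\in(0,1)$.
\begin{enumerate}
\item If $0<\kappa\le\pi^2/16$, then $\Ll_1$ and $\Aa_1$ are center--saddles.
\item If $0<\kappa\le\pi^2/36$, then $\Ll_2$ and $\Ll_3$ are center--saddles, and $\Ee_2$ is Lyapunov stable.
\item If $0<\kappa\le\min\{\pi^2/36,\delta/2\}$, then $\Ee_3$ is a center--saddle.
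\end{enumerate}
In these ranges $\Ee_2$ is a nondegenerate minimum of $\V$, and the other five points are nondegenerate saddle points of $\V$.
\end{theorem}

The signs of $\lambda_1$ come out of the proof of Theorem~\ref{thm:col}, and those of $\lambda_2$ are read from Proposition~\ref{prop:hess}. See Sec.~\ref{app:stab}.

The same formulas give a global result, which is proved in Sec.~\ref{app:all} and is not needed for the three theorems. It confirms the existence of $\Ll_1,\Aa_1$ asserted in Conjecture~5.6 of \cite{ABG}, and the stability types of $\Ll_1,\Aa_1,\Ll_2,\Ee_2$ asserted in Conjecture~7.4.

\begin{proposition}\label{prop:all}
For all $0<\kappa<\pi^2/4$ and $0<\mu<1$, each of $\I_1$, $\I_4$ contains exactly one RE, and it is a center--saddle. Whenever $\I_2$ contains two RE, the one nearer $\bp_2$ is a center--saddle and the other is Lyapunov stable.
\end{proposition}

\section{Future work}\label{sec:future}

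The computer-assisted results of \cite{ABG} reach further in $\kappa$ than our theorems do on $\I_2$, on $\I_3$ and for the triangular RE. They also cover the stability of the triangular RE, which we have not treated. It would be useful to have analytic proofs of these results, and of the bifurcation curves conjectured in \cite{ABG}.

\begin{appendices}

\section{Stability of equilibria with two degrees of freedom}\label{app:lin}

We recall the standard criterion. Suppose first that $\lambda_1,\lambda_2>0$. Then the conserved energy $\frac12\|\br'\|^2+\V(\br)$ has a strict local minimum at the RE, which is therefore Lyapunov stable.

Suppose next that $\lambda_1\lambda_2<0$. On $\G$ the metric is $d\theta^2+d\phi^2$, so the linearized equations are
\[
\xi''-\sigma\eta'+\lambda_1\xi=0,\qquad \eta''+\sigma\xi'+\lambda_2\eta=0
\]
for some real $\sigma$. The characteristic polynomial $(x^2+\lambda_1)(x^2+\lambda_2)+\sigma^2x^2$ is a monic quadratic in $x^2$ with negative constant term. One of its roots is positive and the other negative, so the RE is a center--saddle.

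\section{Analytical proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:col} on existence of collinear RE}\label{app:col}

1. On $\I_1$ both distances $d_j$ are less than $t\le\pi/4$. By \eqref{eq:m},
\[
S>(m_1+m_2)\frac{\cos t}{s^3}=\cos\gamma\cos t>\frac12 .
\]
The antipodal map takes $\I_1$ to $\I_4$ and reverses the sign of $S$. So \eqref{eq:S} gives $f'>0$ on $\I_1$ and $f'<0$ on $\I_4$. On each of these arcs $f$ tends to infinities of opposite signs at the two ends. Hence it has exactly one zero.

\medskip
2. Put $\psi=|\theta|$. Then $f(\theta)=g(\psi)$ on $\I_2$ and $f(\theta)=-g(\psi)$ on $\I_3$, where
\[
g(\psi)=\sin\psi\cos\psi-\frac{m_1}{\sin^2d_1}-\frac{m_2}{\sin^2d_2},\qquad
(d_1,d_2)=\begin{cases}(\psi+\alpha,\ \psi-\beta)&\text{on }\I_2,\\ (\psi-\alpha,\ \psi+\beta)&\text{on }\I_3.\end{cases}
\]
In both cases $f'(\theta)=g'(\psi)$. The function $g$ tends to $-\infty$ at the primary and is negative for $\psi\ge\pi/2$. It is strictly concave for $\psi\le\pi/2$, because $1/\sin^2$ is strictly convex. So it suffices to find one point where $g>0$.

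Take $\psi_0=\frac\pi4+\frac\gamma2$ on $\I_2$ and $\psi_0=\frac\pi4-\frac\gamma2$ on $\I_3$. The two distances are then $\frac\pi4\pm\frac t2$, and their squared sines are $\frac12(1\pm s)$. Since $s\le\frac12$,
\[
g(\psi_0)>\frac{\cos\gamma}2-\frac{2(m_1+m_2)}{1-s}=\frac{\cos\gamma}2\Big(1-\frac{4s^3}{1-s}\Big)\ge0 .
\]
Thus on each arc $g$ has exactly two zeros $\psi_\Ll,\psi_\Ee$. It is positive exactly between them, and
\begin{equation}\label{eq:order}
\psi_\Ll<\psi_0<\psi_\Ee<\frac\pi2,\qquad g'(\psi_\Ll)>0>g'(\psi_\Ee).
\end{equation}
This completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:tri} on existence of triangular RE}\label{app:tri}

The pairs of points off $\G$ that are mirror images in $\G$ correspond bijectively to the solutions of the spherical triangle inequalities
\begin{equation}\label{eq:triangle}
|d_1-d_2|<t<d_1+d_2<2\pi-t .
\end{equation}
We must show that exactly one such $(d_1,d_2)$ satisfies \eqref{eq:tri}.

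\paragraph{Both distances are acute.} At a solution $z=P_1>0$, so $c_1>|c_2|$ by \eqref{eq:diff} and the sentence following it. Hence $d_1<\pi/2$ and $d_1+d_2<\pi$. Together with $d_2-d_1<t$, this gives $d_2<(\pi+t)/2$. Lemma~\ref{lem:far} now forces $d_2<\pi/2$.

\paragraph{There is one acute solution of \eqref{eq:tri}.} The pairs in $(0,\pi/2]^2$ with $P_1=P_2$ are parametrized by the common value $w\ge w_0:=s^3\cos\alpha$. The remaining equation $z=w$ reads $H(w)=0$, where
\[
H(w)=n_1\sqrt{1-s^2\Big(\frac{\cos\beta}w\Big)^{2/3}}+n_2\sqrt{1-s^2\Big(\frac{\cos\alpha}w\Big)^{2/3}}-w .
\]
The radicands are concave in $w$, so $H$ is concave. At $w_0$ we have $d_2=\pi/2$, so $H(w_0)>0$ by Lemma~\ref{lem:far}.

For $w\le1$, \eqref{eq:ineq} gives $\sin d_1>s\cos\beta>\sin\alpha$ and $\sin d_2>s\cos\alpha>\sin\beta$, that is,
\begin{equation}\label{eq:lower}
d_1>\alpha,\qquad d_2>\beta .
\end{equation}
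In particular $H(1)<n_1\cos\alpha+n_2\cos\beta-1=0$. Hence $H$ has exactly one zero, and it lies in $(w_0,1)$.

\paragraph{This solution satisfies \eqref{eq:triangle}.} By \eqref{eq:lower}, $t<d_1+d_2<\pi$. Also
\[
\sin(d_2-t)<\cos t\,\sin d_2<\Lambda\sin d_2=\sin d_1<\sin d_2,
\]
so $d_2-t<d_1<d_2$.\qed

\begin{remark}
The threshold must tend to $0$ as $\mu\to1$. Fix $t\le\pi/6$. At $w=\frac12$ both radicands exceed $\frac12$, and $n_1+n_2>1$, so $H(\frac12)>0$. As $\mu\to1$ we have $\Lambda\to1$, so $H(w_0)=n_1\sqrt{1-\Lambda^2}-s^3\cos\alpha$ becomes negative. Then $H$ has two zeros in $(w_0,1)$. The last step of the proof applies to both, and there are at least four triangular RE.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:stab} on stability of collinear RE}\label{app:stab}

By Sec.~\ref{app:col}, $\lambda_1=-f'$ is negative at $\Ll_1,\Ll_2,\Ll_3$ and positive at $\Aa_1,\Ee_2,\Ee_3$. In view of Appendix~\ref{app:lin}, it remains to show that $\lambda_2>0$ at $\Ll_1,\Ll_2,\Ll_3,\Ee_2$ and that $\lambda_2<0$ at $\Aa_1,\Ee_3$.

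\paragraph{Analysis on $\I_1$.} Since $f(0)=m_2/\sin^2\beta-m_1/\sin^2\alpha<0$, the point $\Ll_1$ has $\theta>0$. Then $\sin d_2<\sin\beta<s\cos\alpha$, so $P_2>1\ge z$. The second equation in \eqref{eq:comp} gives $\lambda_2>0$.

\paragraph{Analysis on $\I_4$.} Here $S<0$, so $\lambda_2=S-z^2<0$.

\paragraph{Analysis on $\I_2$.} Both RE have $\theta<\pi/2$. Hence $d_2<d_1$ and $d_1+d_2=2\theta-\gamma<\pi$, so $\sin d_1>\sin d_2$. As $\Lambda<1$ and $\sin\theta>0$, \eqref{eq:sign} gives $\lambda_2>0$.

\paragraph{Analysis on $\I_3$.} Now $\sin\theta<0$ and $d_1=d_2-t$. At $\Ll_3$, \eqref{eq:order} gives $d_2<\frac\pi4+\frac t2<\frac\pi2$. Therefore $\sin d_1<\cos t\,\sin d_2<\Lambda\sin d_2$, and $\lambda_2>0$ by \eqref{eq:sign}.

For $\Ee_3$, evaluate $g$ at $\psi_1=\frac{\pi-\gamma}2$, where the distances are $\frac{\pi\mp t}2$. By Lemma~\ref{lem:masses} and $s<t\cos\frac t2$,
\[
g(\psi_1)=\frac{\sin\gamma}2-\frac{s^3\cos\gamma}{\cos^2\frac t2}>s\Big(\frac\delta2-\kappa\Big)\ge0 .
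\]
Hence $\psi_\Ee>\psi_1$, which means $d_1+d_2>\pi$ at $\Ee_3$. Since $d_1<d_2$, we get $\sin d_1>\sin d_2$, and $\lambda_2<0$ by \eqref{eq:sign}.\qed

\subsection{Proof of Proposition~\ref{prop:all}}\label{app:all}

On $\I_2$, the bound on $\kappa$ served only to show that $g$ has two zeros, so that assertion is already proved.

For the other two arcs, it suffices to show that $\lambda_1<0<\lambda_2$ at every zero of $f$ in $\I_1$, and $\lambda_2<0<\lambda_1$ at every zero in $\I_4$. Indeed, zeros exist by the limits of $f$ at the ends, and two consecutive simple zeros cannot have derivatives of the same sign.

Write the point as $\br(\theta)$ on $\I_1$ and as $-\br(\theta)$ on $\I_4$, with $-\alpha<\theta<\beta$. Put
\[
u=\theta+\alpha,\qquad v=\beta-\theta,\qquad F_1=m_1/\sin^2u,\qquad F_2=m_2/\sin^2v .
\]
Then $S=\pm(F_1\cot u+F_2\cot v)$, with the plus sign on $\I_1$, and
\[
\lambda_1=-\cos2\theta-2S,\qquad \lambda_2=S-\cos^2\theta .
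\]

\paragraph{Case $\theta\le0$.} Here $u\le\alpha$, so $|S|>m_2\cos\alpha/\sin^3\alpha=(s\cos\alpha/\sin\alpha)^2>1$ by \eqref{eq:ineq}. This gives the required signs on both arcs.

\paragraph{Case $\theta>0$ on $\I_1$.} As in Sec.~\ref{app:stab}, $\lambda_2>0$. The first equation in \eqref{eq:comp} then gives $P_1>z$. This says that $k(\theta)<k(\beta)$ for $k(x)=\cos x\sin^3(x+\alpha)$. But $k'/k=3\cot(x+\alpha)-\tan x<0$ whenever $\pi/3\le x\le\beta$. Hence $\theta<\pi/3$, and $\lambda_1=1-4\cos^2\theta-2\lambda_2<0$.

\paragraph{Case $\theta>0$ on $\I_4$.} Clearly $\lambda_2<0$. The equation $f=0$ reads $F_2=F_1+\sin\theta\cos\theta$. Thus $F_2>F_1$, and since $m_2<m_1$ we get $v<u$, so $v<t/2<\pi/4$. Moreover $F_1>m_1/s^2=\sin\beta\cos\beta$, so
\[
F_2>\sin\beta\cos\beta+\sin\theta\cos\theta=\sin(\beta+\theta)\cos v>\sin v\cos v .
\]
Therefore $-S>F_2\cot v>\cos^2v>\frac12$, and $\lambda_1>0$.\qed

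\end{appendices}

\end{document}
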